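\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\bdy}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dimE}{\dim_{\mathcal H}^0}
\newcommand{\dimQ}{\dim_{\mathcal H}^\gamma}

\title{A short proof of the KPZ formula\\ for the Liouville quantum gravity metric}
\author{Claude}
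\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $\gamma\in(0,2)$ and consider the $\gamma$-Liouville quantum gravity (LQG) metric of a planar Gaussian free field $h$. Gwynne and Pfeffer (2019) showed that the KPZ formula relates the Euclidean and quantum Hausdorff dimensions of any Borel set independent from $h$. We give a short proof of their theorem. The lower bound for the quantum dimension, previously obtained through the theory of thick points, comes here from one Cameron--Martin shift and two applications of the Cauchy--Schwarz inequality. The argument adapts and shortens one of Benjamini and Schramm for cascades on an interval.

We need just two moment bounds for the metric, and we include a short derivation of both from the axioms. Combined with H\"older's inequality, they also give the ``worst-case'' KPZ bounds for sets which may depend on $h$.
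\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Liouville quantum gravity (LQG) with parameter $\gamma\in(0,2)$ is the random geometry obtained, formally, by multiplying the Euclidean metric tensor on a planar domain by $e^{\gamma h}$, where $h$ is a Gaussian free field (GFF). Its distance function $D_h$ was constructed in a series of papers including~\cite{dddf,dfgps,gm-uniqueness,gm-coord}. A subset of the domain thus has two Hausdorff dimensions, a Euclidean one and a quantum one. The geometric Knizhnik--Polyakov--Zamolodchikov (KPZ) formula~\cite{kpz} says that, for a set independent from $h$, the first is an explicit quadratic function of the second.

Before $D_h$ was available, Duplantier and Sheffield~\cite{ds} and Rhodes and Vargas~\cite{rv} proved versions of the formula in which quantum size is measured by LQG area. Benjamini and Schramm~\cite{bs} proved a version for the metric which a multiplicative cascade induces on an interval. The formula for $D_h$ itself is due to Gwynne and Pfeffer~\cite{gp}, and it is the subject of this paper.

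The upper bound for the quantum dimension is a first moment computation. Most of the work in~\cite{gp} goes into the lower bound. There one intersects the set with the $\alpha$-thick points of $h$, and takes the Euclidean dimension of the intersection from a theorem of Gwynne, Holden, and Miller~\cite[Theorem 4.1]{ghm}. One then converts quantum covers into Euclidean covers, using continuity estimates for circle averages, a distance estimate which holds for all small annuli at once, and the H\"older continuity of the metric. Finally one optimizes over $\alpha$. The extensions to supercritical metrics~\cite{pfeffer} and to higher dimensions~\cite{chz} also use thick points.

Our proof has none of these steps. We weight a Frostman measure on the set by the exponential of a circle average of radius $\ep$. A Cameron--Martin shift shows that the $D_h$-energy of the weighted measure, truncated at scale $\ep$, has bounded expectation. We then look at the ratio
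\[
 Z_\ep=\frac{(\text{total mass})^2}{\text{truncated energy}} .
\]
By Cauchy--Schwarz on the probability space, $\E[Z_\ep]$ stays bounded below. By Cauchy--Schwarz over the pieces of a cover, $\limsup_{\ep\to0}Z_\ep$ is at most the quantum Hausdorff content of the set. Hence the content is positive with positive probability, and a zero--one law finishes the proof.

The closest antecedent is~\cite[Section 3]{bs}, which was adapted to continuous fields and to the area measure in~\cite{rv}. We take from it the weighted Frostman measure, the truncated energy, and the observation that a moment bound for the diameter prevents degeneracy. Those papers go on to construct a limiting measure by martingale convergence. Working with $Z_\ep$ makes a limiting measure unnecessary, so no theory of multiplicative chaos is needed. Moreover, the Weyl scaling property of $D_h$ reduces the energy estimate to a few lines.

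\subsection{The definition of the LQG metric}

Let $d_\gamma>2$ be the exponent of~\cite{dg} and put
\[
 Q:=\frac2\gamma+\frac\gamma2,\qquad \xi:=\frac{\gamma}{d_\gamma}.
\]
For a metric $D$, write $\len(P;D)$ for the length of a path $P$. The \emph{internal metric} $D(u,v;V)$ is the infimum of $\len(P;D)$ over paths $P$ from $u$ to $v$ in $V$. A \emph{GFF plus a continuous function} on an open set $U\subset\C$ is the sum of a zero-boundary (or whole-plane) GFF and a random continuous function, coupled in any way. We use the same axioms as~\cite{gp}.

\begin{defn}\label{def-metric}
A \emph{$\gamma$-LQG metric} measurably assigns to each distribution $h$ on each open set $U\subset\C$ a metric $D_h$ on $U$ which induces the Euclidean topology. Whenever $h$ is a GFF plus a continuous function, each of the following is required to hold a.s.
\begin{enumerate}[I.]
\item \textbf{Length space.} $D_h=D_h(\cdot,\cdot;U)$.
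\item \textbf{Locality.} $D_h(\cdot,\cdot;V)=D_{h|_V}$, for each fixed open $V\subset U$.
\item \textbf{Weyl scaling.} Simultaneously for all continuous $f:U\to\mathbb R$,
\[
 D_{h+f}(u,v)=\inf_P\int_0^{\len(P;D_h)}e^{\xi f(P(t))}\,dt ,
\]
where $P$ ranges over the paths from $u$ to $v$ of unit $D_h$-speed.
\item \textbf{Coordinate change.} $D_h(\phi(\cdot),\phi(\cdot))=D_{h\circ\phi+Q\log|\phi'|}$, for each fixed conformal map $\phi$ onto $U$.
\end{enumerate}
\end{defn}

Such a metric exists and is unique up to a constant factor~\cite{gm-uniqueness,gm-coord}. We will use two immediate consequences of the axioms. First, $D_h$ and $D_h(\cdot,\cdot;V)$ agree in a neighborhood of each point of $V$, so they give the same lengths to paths in $V$. Second, adding $f$ to the field multiplies the length of a path $P$ by a factor between $e^{\xi\min_Pf}$ and $e^{\xi\max_Pf}$. In particular, $D_{h+f}$ and $D_h$ are bi-Lipschitz equivalent on each compact set.

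\subsection{Main results}

Let $h$ be a GFF plus a continuous function on $U$. For $X\subset U$, let $\dimE X$ and $\dimQ X$ be the Hausdorff dimensions of $X$ for the Euclidean metric and for $D_h$. Our goal is a new proof of the following result.

\begin{thm}[{\cite[Theorem 1.4]{gp}}]\label{thm-kpz}
If the Borel set $X\subset U$ is deterministic, or is random and independent from $h$, then a.s.
\begin{equation}\label{eqn-kpz}
 \dimE X=\xi Q\dimQ X-\frac{\xi^2}{2}\bigl(\dimQ X\bigr)^2 .
\end{equation}
More precisely, a.s.\ $\dimQ X$ equals the smaller root $p_X:=\xi^{-1}\bigl(Q-\sqrt{Q^2-2\dimE X}\bigr)$.
\end{thm}

The case $X=U$ gives $\dimQ U=d_\gamma$. The estimates used for Theorem~\ref{thm-kpz} also lead quickly to the worst-case bounds of Gwynne and Pfeffer.

\begin{thm}[{\cite[Theorem 1.8]{gp}}]\label{thm-worst}
Almost surely, for all Borel sets $X\subset U$ at once, the numbers $x=\dimE X$ and $y=\xi\dimQ X$ satisfy
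\begin{align}
 y&\le \frac{x}{Q-\sqrt{4-2x}} &&\text{if } x<2-\gamma^2/2, \label{eqn-worst-q}\\
 x&\le y\Bigl(Q-y+\sqrt{4-2Qy+y^2}\Bigr) &&\text{if } y<2/Q. \label{eqn-worst-e}
\end{align}
\end{thm}

Outside these ranges the bounds in~\cite{gp} are $\dimQ X\le d_\gamma$ and $\dimE X\le2$, which hold because $X\subset U$. We neither use nor reprove the formula for the quantum dimension of the thick points of $X$~\cite[Theorem 1.5]{gp}.

\subsection{Outline and basic notation}

Section~\ref{sec-estimates} records a scaling identity and states two moment bounds. Theorem~\ref{thm-kpz} is proved in Section~\ref{sec-kpz} and Theorem~\ref{thm-worst} in Section~\ref{sec-worst}. The moment bounds are special cases of results of~\cite{dfgps}, on which~\cite{gp} also relies. We prove them in Section~\ref{sec-moments}, so that nothing about $D_h$ is assumed beyond Definition~\ref{def-metric}. A reader who accepts them can skip that section. The remaining inputs are Frostman's lemma and textbook facts about Gaussian processes and the GFF; see~\cite{bp} for the latter.
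\medskip

\noindent We write $B_r(z)$ for the open Euclidean ball, $\D=B_1(0)$, and $h_r(z)$ for the average of $h$ on $\bdy B_r(z)$, in its continuous version~\cite[Section 3.1]{ds}.
\medskip

\noindent The notation $\diam A$ always means the $D_h$-diameter of $A$.
\medskip

\noindent We write $a\vee b=\max\{a,b\}$. Constants $c,C\in(0,\infty)$ are deterministic and may change from line to line. They may depend on $\gamma$ and on the exponent $p$, but not on points or radii.

\section{Estimates for distances in a small ball}\label{sec-estimates}

We start by simplifying the setting. By the remarks after Definition~\ref{def-metric}, the quantum dimension of $X$ is unchanged if we add a continuous function to $h$, or restrict $h$ to an open set containing $X$. A zero-boundary GFF on $U$ can be coupled with a whole-plane GFF so that their difference is harmonic on $U$; this is the Markov property~\cite[Proposition 2.8]{ig4}. So we assume from now on that \emph{$h$ is a whole-plane GFF with $h_1(0)=0$}.

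This field has covariance $\log\frac{(|u|\vee1)(|w|\vee1)}{|u-w|}$, and $h(z+r\,\cdot)-h_r(z)$ has the same law as $h$ for all $z$ and $r$. Recall that
\begin{equation}\label{eqn-mean}
 \text{the average of $\log|\cdot-w|$ on $\bdy B_r(z)$ is }\log(|z-w|\vee r).
\end{equation}
Consequently, for $B_r(z)\subset\D$,
\begin{equation}\label{eqn-cov}
 g_{z,r}(w):=\Cov\bigl(h_r(z),h(w)\bigr)=\log\frac{|w|\vee1}{|z-w|\vee r}.
\end{equation}
The KPZ polynomial
\[
 \psi(p):=\xi Qp-\frac{\xi^2p^2}{2}=2+\frac12(\xi p-\gamma)\Bigl(\frac4\gamma-\xi p\Bigr)
\]
enters through the following standard exact scaling relation (compare~\cite{rv} for measures).

\begin{lem}\label{lem-scaling}
If $B_r(z)\subset\D$, then the metric $D_h(z+r\,\cdot,z+r\,\cdot\,;B_r(z))$ on $\D$ has the same law as $W_r\,D_h(\cdot,\cdot;\D)$, where $W_r>0$ is independent from $h$ and $\E[W_r^p]=r^{\psi(p)}$ for all $p\in\mathbb R$.
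\end{lem}
\begin{proof}
By Axioms II--IV, the metric in question is $r^{\xi Q}e^{\xi h_r(z)}D_{\tilde h}$, where $\tilde h:=(h(z+r\,\cdot)-h_r(z))|_\D$ has the law of $h|_\D$. The function $g_{z,r}$ is identically $\log r^{-1}$ on $\ol{B_r(z)}$. So the centered Gaussian $h_r(z)$ has variance $\log r^{-1}$ and is independent from $\tilde h$. Take $W_r$ with the law of $r^{\xi Q}e^{\xi h_r(z)}$.
\end{proof}

We measure the quantum size of $B_r(z)$ from above and from below by
\[
 L(z,r):=\sup_{u,v\in B_r(z)}D_h(u,v;B_{2r}(z))
 \qquad\text{and}\qquad
 \ell(z,r):=D_h\bigl(\bdy B_{r/2}(z),\bdy B_r(z)\bigr).
\]
Clearly $\diam B_r(z)\le L(z,r)$. By Axiom I, $\ell(z,r)$ is the infimum of the lengths of the paths which cross the closed annulus $\ol{B_r(z)}\setminus B_{r/2}(z)$ and stay in it. Furthermore,
\begin{equation}\label{eqn-cross}
 \diam A\ge\ell(z,r)\quad\text{whenever $A$ meets both $B_{r/2}(z)$ and $\C\setminus B_r(z)$.}
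\end{equation}

\begin{prop}\label{prop-moments}
Whenever $B_{2r}(z)\subset\D$,
\begin{align}
 \E\bigl[L(z,r)^p\bigr]&\le Cr^{\psi(p)} &&\text{for } 0<p<4d_\gamma/\gamma^2, \label{eqn-pos}\\
 \E\bigl[\ell(z,r)^{-p}\bigr]&\le Cr^{\psi(-p)} &&\text{for } p>0. \label{eqn-neg}
\end{align}
\end{prop}

Both $L(z,r)$ and $\ell(z,r)$ are determined by the internal metric on $B_{2r}(z)$. By Lemma~\ref{lem-scaling}, the proposition therefore only asserts that $\E[L(0,1/2)^p]$ and $\E[\ell(0,1/2)^{-p}]$ are finite. This is contained in~\cite[Theorems 1.8 and 1.9]{dfgps}, and is proved in Section~\ref{sec-moments}.

\section{Proof of the KPZ formula}\label{sec-kpz}

After conditioning on $X$, we may take $X$ to be deterministic. Both dimensions are countably stable, and $p_X$ is a continuous increasing function of $\dimE X$. So we may cut $X$ into countably many small pieces and translate each of them, using Axiom IV and the translation invariance of $h$ modulo constants. Thus we assume that $X\subset B_{1/10}(0)$.

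Note that $\psi$ is strictly increasing on $[0,Q/\xi]$, that $\psi(p_X)=\dimE X$, and that
\[
 0\le p_X\le d_\gamma<Q/\xi<4d_\gamma/\gamma^2 .
\]

\subsection{Upper bound for quantum dimension}

This half is the usual first moment argument, as in~\cite{bs,gp}.

\begin{proof}[Proof that $\dimQ X\le p_X$]
Let $p\in(p_X,Q/\xi)$, so that $\psi(p)>\dimE X$. For each $n$, choose a deterministic cover of $X$ by balls $B_{r_i}(z_i)$ with $z_i\in X$, $r_i\le1/10$, and $\sum_ir_i^{\psi(p)}\le2^{-n}$. By~\eqref{eqn-pos}, the sum $\sum_i(\diam B_{r_i}(z_i))^p$ has expectation at most $C2^{-n}$, so it tends to zero a.s.\ as $n\to\infty$. Hence $\dimQ X\le p$ a.s. Now let $p\downarrow p_X$.
\end{proof}

\subsection{Lower bound for quantum dimension}

We may assume that $p_X>0$. Fix $p\in(0,p_X)$ and set $\alpha:=\xi p$. For $x\in B_{1/10}(0)$ and $\ep\in(0,1/10)$, define the weight
\[
 w_\ep(x):=\ep^{\alpha^2/2}e^{\alpha h_\ep(x)},\qquad\text{so that}\quad\E[w_\ep(x)]=1 .
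\]

\begin{lem}\label{lem-two-point}
Let $x,y\in B_{1/10}(0)$ and $r:=|x-y|\vee\ep$. Then
\[
 \E\bigl[w_\ep(x)\,w_\ep(y)\,\ell(x,r)^{-p}\bigr]\le Cr^{-\psi(p)} .
\]
\end{lem}
\begin{proof}
On $\D$ we have $g_{x,\ep}\le-\log|\cdot-x|$. Averaging on $\bdy B_\ep(y)$ and using~\eqref{eqn-mean} gives $\Cov(h_\ep(x),h_\ep(y))\le\log r^{-1}$. Hence $\E[w_\ep(x)w_\ep(y)]\le r^{-\alpha^2}$.

By the Cameron--Martin theorem, the law of $h$ weighted by $w_\ep(x)w_\ep(y)/\E[w_\ep(x)w_\ep(y)]$ is the law of $h+f$, where $f:=\alpha(g_{x,\ep}+g_{y,\ep})$. By~\eqref{eqn-cov}, $f$ is continuous and $f\ge-2\alpha\log(2r)$ on $\ol{B_r(x)}$. By Weyl scaling, adding $f$ to the field multiplies $\ell(x,r)^{-p}$ by at most $(2r)^{2\alpha\xi p}=(2r)^{2\alpha^2}$. Since $B_{2r}(x)\subset\D$, we can apply~\eqref{eqn-neg} to get
\[
 \E\bigl[w_\ep(x)\,w_\ep(y)\,\ell(x,r)^{-p}\bigr]\le r^{-\alpha^2}\cdot(2r)^{2\alpha^2}\cdot Cr^{\psi(-p)} .
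\]
The exponent of $r$ is $\alpha^2+\psi(-p)=-\alpha Q+\alpha^2/2=-\psi(p)$.
\end{proof}

\begin{proof}[Proof that $\dimQ X\ge p_X$]
\noindent\textit{Step 1: setup.}
The set $X$ is Borel and $0<\psi(p)<\dimE X$. By Frostman's lemma~\cite[Chapter 8]{mattila}, there is therefore a probability measure $\nu$ on a compact set $K\subset X$ such that
\[
 \mathcal E:=\iint|x-y|^{-\psi(p)}\,\nu(dx)\,\nu(dy)<\infty .
\]
Let
\[
 H:=\inf\Bigl\{\sum_{i=1}^n(\diam A_i)^p:\ A_1,\dots,A_n\text{ is a finite Borel partition of }K\Bigr\}.
\]
This is an infimum of continuous functions of the metric, so it is measurable. If $\dimQ K<p$, then $K$ has open covers for which the sum of the $p$th powers of the diameters is arbitrarily small, and compactness gives $H=0$. So it is enough to show that $H>0$ a.s. We then have $\dimQ X\ge p$ a.s., and can let $p\uparrow p_X$.

Define the random measure $\mu_\ep(dx):=w_\ep(x)\,\nu(dx)$, and set
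\[
 I_\ep:=\iint\ell\bigl(x,|x-y|\vee\ep\bigr)^{-p}\,\mu_\ep(dx)\,\mu_\ep(dy),
 \qquad
 Z_\ep:=\frac{\mu_\ep(K)^2}{I_\ep}.
\]

\noindent\textit{Step 2: a lower bound for $\E[Z_\ep]$.}
Lemma~\ref{lem-two-point} gives $\E[I_\ep]\le C\mathcal E$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eqn-cs1}
 1=\E[\mu_\ep(K)]^2\le\E[I_\ep]\,\E[Z_\ep]\le C\mathcal E\,\E[Z_\ep].
\end{equation}

\noindent\textit{Step 3: comparing $Z_\ep$ with $H$.}
Let $A_1,\dots,A_n$ be a partition of $K$ into non-empty Borel sets, and let $A_i^\ep$ be the closed Euclidean $\ep$-neighborhood of $A_i$. If $x,y\in A_i$, then $A_i^\ep$ contains $x$ and a point at Euclidean distance $|x-y|\vee\ep$ from $x$. So $\ell(x,|x-y|\vee\ep)\le\diam A_i^\ep$ by~\eqref{eqn-cross}. By Cauchy--Schwarz again,
\[
 \mu_\ep(K)^2\le\Bigl(\sum_i\frac{\mu_\ep(A_i)^2}{(\diam A_i^\ep)^p}\Bigr)\Bigl(\sum_i(\diam A_i^\ep)^p\Bigr)
 \le I_\ep\sum_i(\diam A_i^\ep)^p .
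\]
That is, $Z_\ep\le\sum_i(\diam A_i^\ep)^p$ for every partition. Send $\ep\to0$ along a sequence. Since $D_h$ is continuous, $\diam A_i^\ep\to\diam A_i$, and hence $\limsup Z_\ep\le H$. The partition with one piece shows that $Z_\ep\le L(0,1/2)^p$, which is integrable by~\eqref{eqn-pos}. The reverse Fatou lemma and~\eqref{eqn-cs1} now give
\[
 \E[H]\ge\limsup\E[Z_\ep]\ge(C\mathcal E)^{-1}>0 .
\]

\noindent\textit{Step 4: zero--one law.}
As in~\cite[Section 4]{ghm}, expand $h=\sum_ja_jf_j$. Here the $a_j$ are i.i.d.\ standard Gaussians, and the $f_j$ are smooth functions with mean zero on $\bdy\D$ which form an orthonormal basis for the Dirichlet inner product. By Weyl scaling, deleting finitely many terms of the series replaces $D_h|_{K\times K}$ by a bi-Lipschitz equivalent metric. This does not affect whether $H>0$. By Kolmogorov's zero--one law and Step 3, $\PP[H>0]=1$.
\end{proof}

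This completes the proof of Theorem~\ref{thm-kpz}.

\section{Proof of the worst-case bounds}\label{sec-worst}

We use H\"older's inequality as in the classical bounds for the distortion of dimension by quasiconformal maps~\cite{gv}.

\begin{proof}[Proof of Theorem~\ref{thm-worst}]
\noindent\textit{Step 1: setup.}
We will show that a.s., for all $X$,
\begin{align}
 y&\le\frac{\alpha x}{x+\alpha Q-\alpha^2/2-2} &&\text{for all }\alpha\in(\gamma,4/\gamma), \label{eqn-family-q}\\
 x&\le\frac{(2+\alpha Q+\alpha^2/2)\,y}{y+\alpha} &&\text{for all }\alpha>0. \label{eqn-family-e}
\end{align}
Taking $\alpha=\sqrt{4-2x}$ in~\eqref{eqn-family-q} makes the denominator $\alpha(Q-\alpha)$ and gives~\eqref{eqn-worst-q}. Taking $\alpha=\sqrt{4-2Qy+y^2}-y$ in~\eqref{eqn-family-e} makes the numerator $(y+\alpha)(Q+\alpha)y$ and gives~\eqref{eqn-worst-e}. The conditions $x<2-\gamma^2/2$ and $y<2/Q$ ensure that these choices are allowed.

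The right sides of~\eqref{eqn-family-q} and~\eqref{eqn-family-e} are increasing in $x$ and $y$, respectively, and continuous in $\alpha$. So it suffices to treat one fixed $\alpha$ and, as in Section~\ref{sec-kpz}, sets $X\subset B_{1/10}(0)$. Put $p:=\alpha/\xi$. Let $\mathcal B$ be the set of pairs $(z,r)$ with $r=2^{-n}$, $n\ge3$, and $z\in\frac r2\mathbb Z^2\cap B_{1/2}(0)$. There are at most $Cr^{-2}$ pairs with a given $r$.
\medskip

\noindent\textit{Step 2: upper bound for quantum dimension.}
Let $\alpha\in(\gamma,4/\gamma)$ and $0<t<\psi(p)-2$. By~\eqref{eqn-pos}, $\Sigma:=\sum_{\mathcal B}r^{-t}L(z,r)^p$ has finite mean, so it is a.s.\ finite. If $a>\dimE X$, there are sets $\mathcal S\subset\mathcal B$ whose balls $B_r(z)$ cover $X$ and for which $\sum_{\mathcal S}r^a$ is arbitrarily small. By H\"older's inequality,
\[
 \sum_{\mathcal S}L(z,r)^{pa/(a+t)}\le\Bigl(\sum_{\mathcal S}r^a\Bigr)^{t/(a+t)}\Sigma^{a/(a+t)} .
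\]
So $\dimQ X\le pa/(a+t)$. Let $a\downarrow\dimE X$ and $t\uparrow\psi(p)-2$ to get~\eqref{eqn-family-q}.
\medskip

\noindent\textit{Step 3: upper bound for Euclidean dimension.}
Let $\alpha>0$ and $t>2-\psi(-p)$. By~\eqref{eqn-neg}, $\Sigma':=\sum_{\mathcal B}r^t\ell(z,r)^{-p}$ is a.s.\ finite. For $b>\dimQ X$ and $\delta>0$, cover $X$ by sets $A_i\subset X$ with $\sum_i(\diam A_i)^b\le\delta$. Singletons cover only a countable set and can be ignored. For every other $A_i$, choose $(z,r)\in\mathcal B$ such that $A_i$ meets $B_{r/2}(z)$ and has Euclidean diameter in $(2r,4r]$. Then $A_i\subset B_{5r}(z)$, and $\ell(z,r)\le\diam A_i$ by~\eqref{eqn-cross}. If $\mathcal S$ is the set of chosen pairs, then $\sum_{\mathcal S}\ell(z,r)^b\le\delta$, and H\"older's inequality gives
\[
 \sum_{\mathcal S}r^{tb/(b+p)}\le\delta^{p/(b+p)}(\Sigma')^{b/(b+p)} .
\]
So $\dimE X\le tb/(b+p)$. Let $b\downarrow\dimQ X$ and $t\downarrow2-\psi(-p)$ to get~\eqref{eqn-family-e}.
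\end{proof}

\section{Proof of the moment bounds from the axioms}\label{sec-moments}

We now prove Proposition~\ref{prop-moments}; Sections~\ref{sec-kpz} and~\ref{sec-worst} are not used. The idea is that an atypical crossing length forces atypical crossing lengths in two disjoint disks, which gives a quadratic inequality for the tail. Such inequalities are familiar from percolation, and are used for lower tails in~\cite[Appendix A]{bs} and~\cite{df}. We pass from crossings to diameters by chaining, as in~\cite[Section 3.3]{dfgps}.

A \emph{domino} is a closed axis-parallel rectangle with side ratio $2:1$. A \emph{crossing} of a domino is a path in it which joins the two short sides. For a family $\Gamma$ of paths, let $D_h(\Gamma):=\inf_{P\in\Gamma}\len(P;D_h)$. We consider two choices of a family $\Gamma$ and a sign $\sigma$.
\begin{enumerate}[(a)]
\item $\Gamma$ consists of the paths in $\{1/4\le|w|\le1/2\}$ joining the two boundary circles, and $\sigma=-1$.
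\item $\Gamma$ consists of the crossings of $R_*:=[-\frac12,\frac12]\times[-\frac14,\frac14]$, and $\sigma=1$.
\end{enumerate}
For a similarity $\phi(w)=aw+z$, put $Y_\phi:=\sigma\log D_h(\phi(\Gamma))$. This is a.s.\ finite. Indeed, disjoint compact sets are at positive distance, and by Axiom I there are paths of finite length arbitrarily close to any line segment.

\begin{lem}\label{lem-crossing}
In both cases, $\E[e^{pY_\phi}]<\infty$ for every $p>0$ and every similarity $\phi$.
\end{lem}
\begin{proof}
\noindent\textit{Step 1: two disjoint disks.}
We claim that there is a deterministic finite set $\mathcal P$ of pairs of similarities $(\phi_1,\phi_2)$, each with $\phi_1(\D)\cap\phi_2(\D)=\emptyset$, such that
\begin{equation}\label{eqn-two-disks}
 Y_{\mathrm{id}}\le C+\max_{\mathcal P}\min\{Y_{\phi_1},Y_{\phi_2}\} .
\end{equation}

In case (a), let $\rho=1/20$. Cover each of the two boundary circles by finitely many balls of radius $\rho/2$ centered on that circle. A path in $\Gamma$ joins one of the inner balls, centered at $z_1$ say, to one of the outer balls, centered at $z_2$. By~\eqref{eqn-cross} its length is at least $\ell(z_1,\rho)\vee\ell(z_2,\rho)$. This gives~\eqref{eqn-two-disks} with $\phi_j(w)=2\rho w+z_j$.

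In case (b), tile $R_*$ by squares of side $1/20$. Consider the $39$ dominoes made of two tiles, at least one of which is in the top row, and choose a crossing of each. A horizontal and a vertical path across the same square must meet. So the union of these crossings is connected and contains a crossing of $R_*$. Hence $D_h(\Gamma)$ is at most $39$ times the largest of the $39$ crossing distances. The same holds for the bottom row. Each of these dominoes is $\phi(R_*)$ for a similarity $\phi$. The disk $\phi(\D)$ has radius $1/10$, and lies in the upper half-plane for the top row and in the lower half-plane for the bottom row. This gives~\eqref{eqn-two-disks}, with $\mathcal P$ the set of all top--bottom pairs.
\medskip

\noindent\textit{Step 2: independence.}
By the Markov property, $h|_{\phi(\D)}$ is the sum of a zero-boundary GFF $\mathring h^\phi$ and a Gaussian harmonic function $\mathfrak h^\phi$, and the zero-boundary parts for disjoint disks are independent. Let $\mathring Y_\phi:=\sigma\log D_{\mathring h^\phi\circ\phi}(\Gamma)$. Since $\mathring h^\phi\circ\phi$ is a zero-boundary GFF on $\D$, the tail $T(t):=\PP[\mathring Y_\phi>t]$ does not depend on $\phi$. All paths in $\Gamma$ lie in $B_{3/4}(0)$, so Axioms II--IV give
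\begin{equation}\label{eqn-harmonic}
 |Y_\phi-\mathring Y_\phi|\le\xi Q\bigl|\log|a|\bigr|+\xi\sup_{\phi(B_{3/4}(0))}|\mathfrak h^\phi| .
\end{equation}
The right side has a Gaussian tail by Fernique's theorem. Therefore~\eqref{eqn-two-disks} also holds for $\mathring Y$, with $C$ replaced by a random variable with a Gaussian tail. A union bound gives constants $A,c>0$ such that
\[
 T(3t/2)\le A\,T(t)^2+Ae^{-ct^2},\qquad\forall t>0 .
\]

\noindent\textit{Step 3: iteration.}
Let $t_n:=(3/2)^nt_0$ and $u_n:=2A\,T(t_n)$, so that $u_{n+1}\le\frac12u_n^2+2A^2e^{-ct_n^2}$. We have $T(t)\to0$ as $t\to\infty$, and $t_n^2\ge2^nt_0^2$. So we can take $t_0$ large enough that $u_0\le e^{-1}$ and $2A^2e^{-ct_n^2}\le\frac12\exp(-2^{n+1})$ for all $n\ge0$. By induction, $u_n\le\exp(-2^n)$. Thus $\sum_ne^{pt_{n+1}}T(t_n)<\infty$, and so $\E[e^{p\mathring Y_\phi}]<\infty$, for every $p>0$. The lemma follows from~\eqref{eqn-harmonic} and Cauchy--Schwarz.
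\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-moments}]
Case (a) of Lemma~\ref{lem-crossing} says that $\E[\ell(0,1/2)^{-p}]<\infty$ for all $p>0$. It remains to show that $\E[L(0,1/2)^p]<\infty$. We may assume that $d_\gamma<p<4d_\gamma/\gamma^2$, so that $p>1$ and $\psi(p)>2$.

Divide $S_0:=[-\frac12,\frac12]^2$ into $4^n$ squares of side $2^{-n}$. Each square has four halves (top, bottom, left, right), which are dominoes. Let $m_n$ be the largest crossing distance among these $4^{n+1}$ dominoes. Each of them has the form $z+2^{-n}R_*$ or $z+2^{-n}iR_*$, and $B_{2^{-n}}(z)\subset\D$ when $n\ge2$. Lemma~\ref{lem-scaling} and case (b) of Lemma~\ref{lem-crossing} give
\[
 \E[m_n^p]\le C\,2^{-n(\psi(p)-2)} .
\]
(For $n=0,1$, Lemma~\ref{lem-crossing} alone suffices.) By Minkowski's inequality, $m:=\sum_{n\ge0}m_n$ has a finite $p$th moment.

Fix a crossing $P_*$ of the left half of $S_0$ with length at most $2m_0$. Given $u\in S_0$, choose nested dyadic squares $S_0\supset S_1\supset\cdots$ containing $u$, where $S_n$ has side $2^{-n}$. Let $R_n$ be the half of $S_n$ which contains $S_{n+1}$, taken to be horizontal for even $n$ and vertical for odd $n$. Let $P_n$ be a crossing of $R_n$ with length at most $2m_n$. The paths $P_n$ and $P_{n+1}$ traverse $S_{n+1}$ in perpendicular directions, so they meet. Likewise $P_0$ meets $P_*$. Since the $P_n$ shrink to $u$ and $D_h(\cdot,\cdot;\D)$ is continuous, $D_h(u,P_*;\D)\le2m$. As $B_{1/2}(0)\subset S_0$, we conclude that $L(0,1/2)\le4m+2m_0\le6m$.
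\end{proof}

\end{document}
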